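\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,amsthm,bm}
\usepackage[left=2.4cm,right=2.4cm,top=2.4cm,bottom=3.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\tp}[1]{\prescript{t}{}{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Bounds for theta sums in higher rank by Weyl differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marklof and Welsh proved upper bounds for theta sums in several variables that hold for almost every quadratic form, uniformly in the linear phase, and for both smooth and box truncations. This paper gives a short elementary proof of their theorems at full strength. Weyl differencing and the geometry of numbers take the place of automorphic theta functions, and a count of rational symmetric matrices takes the place of volume estimates on a homogeneous space.
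\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $X$ be a real symmetric $n\times n$ matrix, let $\bm{x},\bm{y}\in\R^n$ be row vectors, and let $M\geq 1$. The \emph{theta sum} with cut-off function $f$ is
\begin{equation}
  \label{eq:thetadef}
  \theta_f(M,X,\bm{x},\bm{y})=\sum_{\bm{m}\in\Z^n} f\big(M^{-1}(\bm{m}+\bm{x})\big)\,\e\big(\tfrac12\bm{m}X\tp{\bm{m}}+\bm{m}\tp{\bm{y}}\big),
\end{equation}
where $\e(z)=\e^{2\pi\mathrm{i}z}$. When $f$ is the indicator function of a box $\mathcal{B}=(0,b_1)\times\cdots\times(0,b_n)$, we denote the sum by $\theta_{\mathcal{B}}$.

Our aim is an elementary proof of the two main results of Marklof and Welsh \cite{MW}. The first concerns cut-offs in the Schwartz space $\mathcal{S}(\R^n)$.

\begin{theorem}
  \label{theorem:smooth}
  Suppose that $\psi:[0,\infty)\to[1,\infty)$ is increasing and
  \begin{equation}
    \label{eq:psi}
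    \sum_{k\geq0}\psi(k)^{-(2n+2)}<\infty.
  \end{equation}
  There is a set $\mathcal{X}(\psi)\subset\R^{n\times n}_{\sym}$ of full Lebesgue measure such that, for every $X\in\mathcal{X}(\psi)$ and $f\in\mathcal{S}(\R^n)$,
  \begin{equation}
    \theta_f(M,X,\bm{x},\bm{y})=O_{f,X}\big(M^{\frac n2}\psi(\log M)\big)
  \end{equation}
  uniformly in $M\geq1$ and $\bm{x},\bm{y}\in\R^n$.
\end{theorem}

The second, and harder, result gives the same bound for boxes.

\begin{theorem}
  \label{theorem:box}
  With $\psi$ and $\mathcal{X}(\psi)$ as in theorem \ref{theorem:smooth}, let $X\in\mathcal{X}(\psi)$ and let $\mathcal{K}$ be a bounded subset of $\R^n_{>0}$. Then
  \begin{equation}
    \theta_{\mathcal{B}}(M,X,\bm{x},\bm{y})=O_{\mathcal{K},X}\big(M^{\frac n2}\psi(\log M)\big)
  \end{equation}
  uniformly in $M\geq1$, $(b_1,\ldots,b_n)\in\mathcal{K}$ and $\bm{x},\bm{y}\in\R^n$.
\end{theorem}

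In \cite{MW} the set $\mathcal{K}$ is taken to be compact. For $n=1$ the bound goes back to Fiedler, Jurkat and K\"orner \cite{FJK}. For general $n$, the choice $\psi(t)=(1+t)^{\frac1{2n+2}+\epsilon}$ saves a factor $(\log M)^n$ over the earlier estimate of Cosentino and Flaminio \cite{CF}. Our argument also yields, for all $M\geq1$ and $R>0$, the tail bound
\begin{equation}
  \label{eq:tail}
  \meas\Big\{X\in[0,1]^{n\times n}_{\sym}:\ \sup_{0<b_i\leq1}\ \sup_{\bm{x},\bm{y}}|\theta_{\mathcal{B}}(M,X,\bm{x},\bm{y})|>RM^{\frac n2}\Big\}\ll_n R^{-(2n+2)}.
\end{equation}
The exponent agrees with the one found by Griffin, Marklof and Osman \cite{GMO} in the limit law for smooth theta sums.

The proof in \cite{MW} uses the Segal-Shale-Weil representation to view $\theta_f$ as an automorphic function on the Jacobi group. Its growth is analysed in a fundamental domain for $\mathrm{Sp}(n,\Z)\backslash\mathrm{Sp}(n,\R)$, and an estimate for Haar measure is then transferred to the variable $X$. Boxes require a further induction on $n$. The more recent papers \cite{MW2,GMO,KY} build on the same theory. None of it is needed here. Our tools are Poisson summation, Minkowski's theorem on successive minima, the Hermite normal form, and the eigenvalue formula for Lebesgue measure on symmetric matrices.

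The model for our approach is the circle method in one variable. There a smooth theta sum satisfies
\begin{equation}
  \label{eq:classical}
  |\theta_f|^2\ll_f\frac{M^2}{q\,(1+M^2|X-a/q|)}
\end{equation}
for a suitable fraction $a/q$, and there are $O(N^2)$ fractions modulo one with $q\leq N$. We show that both facts have analogues for symmetric matrices, provided that we may first restrict the quadratic form to a rational subspace of $\R^n$. A union bound over all subspaces and all rational matrices then gives the exponent $2n+2$ with no logarithmic loss. The resulting estimate, proposition \ref{proposition:volume}, improves when some of the variables run over shorter ranges, and this is what allows us to treat boxes.

Several of the ingredients have earlier sources. Passing from the square of a theta series to a symplectic lattice, and from there to sublattices of half the rank, follows G\"otze \cite{Gotze} and Buterus, G\"otze, Hille and Margulis \cite{BGHM}; see also \cite[section 2]{KY}. Approximation by rational symmetric matrices goes back to Siegel's generalised Farey dissection \cite{Siegel}. Kim \cite{Kim} has recently derived a Dirichlet theorem of this type from Siegel's reduction theory, and he also uses the fact that short vectors in a symplectic lattice pair to zero. Lemma \ref{lemma:count} is a weak form of known results on Siegel series, for which see Kitaoka \cite{Kitaoka}; we prove it directly. The dyadic decomposition of a box, with a separate exceptional set for each piece, is adapted from \cite{MW}, and in one variable from Cellarosi and Marklof \cite{CM}.

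The plan of the paper is as follows. In section \ref{sec:lattices} we bound a smooth theta sum by the number of short vectors in a symplectic lattice, and bound that number in terms of a Lagrangian subspace. In section \ref{sec:rational} we convert the subspace into a rational approximation and count the approximants. Theorems \ref{theorem:smooth} and \ref{theorem:box} are proved in section \ref{sec:mainproof}. From now on all implied constants may depend on $n$.

\section{Theta sums and symplectic lattices}
\label{sec:lattices}

We allow a different length in each variable. For $B=\diag(M_1,\ldots,M_n)$ with all $M_i\geq1$, we define $\theta_f(B,X,\bm{x},\bm{y})$ by \eqref{eq:thetadef} with the weight $f((\bm{m}+\bm{x})B^{-1})$. To $B$ and $X$ we attach the lattice
\begin{equation}
  \Lambda=\big\{\big(\bm{h}B^{-1},(\bm{h}X-\bm{l})B\big):\bm{h},\bm{l}\in\Z^n\big\}\subset\R^{2n}
\end{equation}
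of covolume one, the number $\mathcal{N}$ of $\bm{v}\in\Lambda$ with Euclidean norm $\|\bm{v}\|<1$, and the \emph{height}
\begin{equation}
  \Phi(B,X)=(\mathcal{N}\det B)^{\frac12}.
\end{equation}
These depend only on the image of $X$ in the torus $\T_n=\R^{n\times n}_{\sym}/\Z^{n\times n}_{\sym}$.

\subsection{Weyl differencing}

\begin{lemma}
  \label{lemma:weyl}
  Let $\mathcal{F}$ be a bounded subset of $\mathcal{S}(\R^n)$. For all $f\in\mathcal{F}$ and all $B,X,\bm{x},\bm{y}$ we have
  \begin{equation}
    \theta_f(B,X,\bm{x},\bm{y})\ll_{\mathcal{F}}\Phi(B,X).
  \end{equation}
\end{lemma}

\begin{proof}
  The function
  \begin{equation}
    F(\bm{u},\bm{w})=\int_{\R^n}f(\bm{t}+\bm{u})\overline{f(\bm{t})}\,\e(\bm{w}\tp{\bm{t}})\dd\bm{t}
  \end{equation}
  is a partial Fourier transform of the Schwartz function $f(\bm{t}+\bm{u})\overline{f(\bm{t})}$ on $\R^{2n}$, and hence $F(\bm{v})\ll_{\mathcal{F}}(1+\|\bm{v}\|)^{-2n-1}$. Expanding the square and applying Poisson summation in $\bm{m}$, we get
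  \begin{equation}
    |\theta_f|^2\leq\sum_{\bm{h}\in\Z^n}\bigg|\sum_{\bm{m}\in\Z^n}f\big((\bm{m}+\bm{h}+\bm{x})B^{-1}\big)\overline{f\big((\bm{m}+\bm{x})B^{-1}\big)}\,\e(\bm{h}X\tp{\bm{m}})\bigg|
    \leq\det B\sum_{\bm{v}\in\Lambda}|F(\bm{v})|.
  \end{equation}
  Tile $\R^{2n}$ by cubes of side $\frac1{2n}$. Two points in the same cube are at distance less than $1$, so each cube contains at most $\mathcal{N}$ points of $\Lambda$. The last sum is therefore $\ll_{\mathcal{F}}\mathcal{N}$.
\end{proof}

\subsection{Lagrangian subspaces}

We write $|\Delta|$ for the covolume of a lattice $\Delta$ in its real span, with $|\{0\}|=1$, and $\Delta^*$ for its dual. A subspace $E$ is \emph{$\Delta$-rational} if it is spanned by vectors of $\Delta$. For such $E$, the orthogonal projection of $\Delta$ along $E$ is a lattice of covolume $|\Delta|/|\Delta\cap E|$. The dual of this projection is $\Delta^*\cap E^\perp$, so
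\begin{equation}
  \label{eq:duality}
  |\Delta^*\cap E^\perp|=|\Delta\cap E|/|\Delta|.
\end{equation}
By Minkowski's theorem on successive minima \cite[chapter VIII]{Cassels}, a lattice $\Delta$ of rank $r$ contains linearly independent vectors $\bm{v}_1,\ldots,\bm{v}_r$ with
\begin{equation}
  \label{eq:minkowski}
  \|\bm{v}_1\|\cdots\|\bm{v}_r\|\ll_r|\Delta|.
\end{equation}

Let $J$ be the orthogonal map $(\bm{u},\bm{w})\mapsto(-\bm{w},\bm{u})$ of $\R^{2n}$, and let
\begin{equation}
  \omega(\bm{v},\bm{v}')=\bm{v}J\tp{\bm{v}'}=\bm{u}\tp{\bm{w}'}-\bm{w}\tp{\bm{u}'},\qquad \bm{v}=(\bm{u},\bm{w}),\quad\bm{v}'=(\bm{u}',\bm{w}').
\end{equation}
A subspace on which $\omega$ vanishes is \emph{isotropic}. Its dimension is at most $n$, and it is \emph{Lagrangian} if equality holds. Since $X$ is symmetric, $\omega$ takes the integer value $\bm{l}\tp{\bm{h}'}-\bm{h}\tp{\bm{l}'}$ on a pair of vectors of $\Lambda$. Thus $\Lambda J\subset\Lambda^*$, and comparing covolumes gives $\Lambda J=\Lambda^*$.

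\begin{lemma}
  \label{lemma:lagrangian}
  There is a $\Lambda$-rational Lagrangian subspace $E$ with $\mathcal{N}\,|\Lambda\cap E|\ll1$.
\end{lemma}

\begin{proof}
  We start with the span $E$ of the $\mathcal{N}$ vectors of $\Lambda$ of norm less than $1$. On any two of them $\omega$ is an integer of modulus less than $1$, so $E$ is isotropic. As $E$ is spanned by these vectors, each of its points lies within distance $n$ of $\Lambda\cap E$. The Voronoi cells of $\Lambda\cap E$ centred at the $\mathcal{N}$ vectors therefore lie in the ball of radius $n+1$ in $E$. Comparing volumes gives $\mathcal{N}\,|\Lambda\cap E|\ll1$.

  If $\dim E<n$, we enlarge $E$ as follows. The space $E^\omega=\{\bm{v}:\omega(\bm{v},E)=0\}$ strictly contains $E$, and $(\Lambda\cap E^\omega)J=\Lambda^*\cap E^\perp$. By \eqref{eq:duality}, $|\Lambda\cap E^\omega|=|\Lambda\cap E|$. The projection of $\Lambda\cap E^\omega$ along $E$ is thus a non-zero lattice of covolume one, and \eqref{eq:minkowski} provides $\bm{v}\in\Lambda\cap E^\omega$, not in $E$, at distance $\ll1$ from $E$. The subspace $E'=E+\R\bm{v}$ is isotropic and $\Lambda$-rational, and $|\Lambda\cap E'|\ll|\Lambda\cap E|$. After at most $n$ such steps we reach a Lagrangian subspace.
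\end{proof}

\section{Rational symmetric matrices}
\label{sec:rational}

The \emph{denominator} of $P\in\Q^{r\times r}_{\sym}$ is the index
\begin{equation}
  \nu(P)=\big[\Z^r:\{\bm{h}\in\Z^r:\bm{h}P\in\Z^r\}\big],
\end{equation}
which depends only on $P$ modulo $\Z^{r\times r}_{\sym}$. We allow $r=0$. In that case there is a single matrix, it has determinant and denominator $1$, and we give it measure $1$.

\subsection{Approximation}

For each $\Z^n$-rational subspace $W\subset\R^n$, of dimension $r$ say, we fix an $r\times n$ matrix $C$ whose rows form a basis of $\Z^n\cap W$. Given $B$, we let $A$ be the positive definite symmetric $r\times r$ matrix with
\begin{equation}
  \label{eq:Adef}
  A^2=CB^{-2}\tp{C}.
\end{equation}
Then $\det A$ is the covolume of $(\Z^n\cap W)B^{-1}$, and the rows of $Q=A^{-1}CB^{-1}$ form an orthonormal basis of $WB^{-1}$. Together with lemma \ref{lemma:weyl}, the next proposition is our analogue of \eqref{eq:classical}.

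\begin{proposition}
  \label{proposition:approximation}
  For all $B$ and $X$ there are a $\Z^n$-rational subspace $W$ of dimension $0\leq r\leq n$ and a matrix $P\in\Q^{r\times r}_{\sym}$ such that
  \begin{equation}
    \label{eq:approximation}
    \Phi(B,X)^2\ll\frac{1}{(\det A)^2\,\nu(P)\det(I+T^2)^{\frac12}},\qquad T=A^{-1}(CX\tp{C}-P)A^{-1}.
  \end{equation}
\end{proposition}

\begin{proof}
  We take $E$ from lemma \ref{lemma:lagrangian} and compute $|\Lambda\cap E|$. Let $U$ be the image of $E$ under $(\bm{u},\bm{w})\mapsto\bm{u}$, and let $r=\dim U$. Then $W=UB$ is $\Z^n$-rational. The kernel $E_0$ of this map on $E$ has dimension $n-r$, and by isotropy it lies in $\{0\}\times U^\perp$. Hence $E_0=\{0\}\times U^\perp$, and \eqref{eq:duality} with $\Delta=\Z^nB^{-1}$ shows that $\Lambda\cap E_0$ is a lattice in $E_0$ of covolume
  \begin{equation}
    \label{eq:vertical}
    |\Lambda\cap E_0|=|\Z^nB\cap U^\perp|=\det B\,\det A.
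  \end{equation}

  Extend a basis of $\Lambda\cap E_0$ to a basis of $\Lambda\cap E$. The $r$ new vectors are the rows of a matrix
  \begin{equation}
    \label{eq:rows}
    \big(HCB^{-1},\ (HCX-L)B\big),
  \end{equation}
  where $H$ and $L$ are integer matrices of sizes $r\times r$ and $r\times n$, and $\det H\neq0$. On $E$, the map $(\bm{u},\bm{w})\mapsto(\bm{u}\tp{Q},\bm{w}\tp{Q})$ is the orthogonal projection along $E_0$, written in orthonormal coordinates. It preserves $\omega$ because $\bm{u}\in U$. As $\tp{Q}=B^{-1}\tp{C}A^{-1}$, it sends \eqref{eq:rows} to $(HA,\,HAT)$, where $T$ is as in \eqref{eq:approximation} with $P=H^{-1}L\tp{C}$.

  Isotropy now says that $HA(\tp{T}-T)A\tp{H}=0$, so $T$ and $P$ are symmetric. The rows of $(HA,\,HAT)$ have Gram matrix $HA(I+T^2)A\tp{H}$, and with \eqref{eq:vertical} we obtain
  \begin{equation}
    |\Lambda\cap E|=\det B\,(\det A)^2\,|\det H|\,\det(I+T^2)^{\frac12}.
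  \end{equation}
  Since $HP$ is an integer matrix, $\nu(P)\leq|\det H|$. The claim follows from lemma \ref{lemma:lagrangian}.
\end{proof}

\subsection{Counting}

\begin{lemma}
  \label{lemma:count}
  For $0\leq r\leq n$ and $N>0$, the number of $P\in\Q^{r\times r}_{\sym}/\Z^{r\times r}_{\sym}$ with $\nu(P)\leq N$ is $\ll N^{n+1}$.
\end{lemma}

\begin{proof}
  There are no such $P$ if $N<1$, and the cases $r=0,1$ are clear. We assume $N\geq1$ and $r\geq2$, and prove the bound $N^{r+1}$.

  In Hermite normal form, the lattice $\{\bm{h}\in\Z^r:\bm{h}P\in\Z^r\}$ is generated by the rows of a lower triangular integer matrix $H=(h_{ji})$ with positive diagonal entries $q_1,\ldots,q_r$ and $0\leq h_{ji}<q_i$ for $i<j$. We have $\nu(P)=q_1\cdots q_r$, and there are $\prod_iq_i^{r-i}$ matrices $H$ with a given diagonal.

  Given $H$, we choose the entries $p_{ji}$ of $P$ with $i\leq j$ modulo one, row by row and from left to right. Since $HP$ is integral,
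  \begin{equation}
    q_jp_{ji}+\sum_{s<j}h_{js}p_{si}\in\Z.
  \end{equation}
  By the symmetry of $P$, each $p_{si}$ in the sum has already been chosen, so there are at most $q_j$ possibilities for $p_{ji}$. The first row of $HP$ shows that also $q_1p_{j1}\in\Z$, which leaves at most $\gcd(q_1,q_j)$ possibilities for $p_{j1}$. The number of $P$ belonging to the diagonal $q_1,\ldots,q_r$ is therefore at most
  \begin{equation}
    \label{eq:diagonalcount}
    \prod_{i=1}^rq_i^{r-i}\ \prod_{j=1}^rq_j^{j}\ \prod_{j=2}^r\frac{\gcd(q_1,q_j)}{q_j}\leq(q_1\cdots q_r)^r\,\frac{\gcd(q_1,q)}{q},\qquad q=\max(q_2,\ldots,q_r).
  \end{equation}
  Put $m=q_2\cdots q_r$, so that $q\geq m^{1/r}$. As $q$ has at most $2q^{1/2}$ divisors,
  \begin{equation}
    \sum_{q_1\leq N/m}\frac{\gcd(q_1,q)}{q}\leq\frac1q\sum_{d\mid q}d\cdot\frac{N}{md}\leq2Nm^{-1-\frac1{2r}}.
  \end{equation}
  The sum of \eqref{eq:diagonalcount} over $q_1\cdots q_r\leq N$ is thus at most $2\zeta(1+\frac1{2r})^{r-1}N^{r+1}$.
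\end{proof}

\section{Proof of the main theorems}
\label{sec:mainproof}

\subsection{Heights and volumes}

We first combine the results of section \ref{sec:rational} to estimate how often the height is large.

\begin{proposition}
  \label{proposition:volume}
  Let $B=\diag(M_1,\ldots,M_n)$ with $1\leq M_i\leq M$. For all $R>0$ we have
  \begin{equation}
    \meas\big\{X\in\T_n:\Phi(B,X)>RM^{\frac n2}\big\}\ll\frac{\det B}{M^n}\,R^{-(2n+2)}.
  \end{equation}
\end{proposition}

\begin{proof}
  Put $\lambda=RM^{\frac n2}$. If $\Phi(B,X)>\lambda$, then proposition \ref{proposition:approximation} gives $W$ and $P$ with
  \begin{equation}
    \label{eq:arc}
    CX\tp{C}=P+ATA,\qquad\nu(P)\leq N(T):=c\,(\lambda\det A)^{-2}\det(I+T^2)^{-\frac12},
  \end{equation}
  where $c$ depends only on $n$. Let $\mu_W$ be the measure of the set of $X\in\T_n$ for which \eqref{eq:arc} has a solution $(P,T)$ with a given $W$.

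  Since $C$ has rank $r$, the map $X\mapsto CX\tp{C}$ is a surjective homomorphism $\T_n\to\T_r$, and so it preserves measure. The map $T\mapsto ATA$ on $\R^{r\times r}_{\sym}$ has Jacobian $(\det A)^{r+1}$. Summing over $P$ modulo $\Z^{r\times r}_{\sym}$ and applying lemma \ref{lemma:count}, we find
  \begin{equation}
    \label{eq:muW}
    \begin{split}
      \mu_W&\leq(\det A)^{r+1}\int_{\R^{r\times r}_{\sym}}\#\{P\bmod\Z^{r\times r}_{\sym}:\nu(P)\leq N(T)\}\dd T\\
      &\ll\lambda^{-(2n+2)}(\det A)^{-(2n+1-r)}\int_{\R^{r\times r}_{\sym}}\det(I+T^2)^{-\frac{n+1}2}\dd T.
    \end{split}
  \end{equation}
  The last integral is finite. Indeed, for functions of the eigenvalues $t_1,\ldots,t_r$ of $T$, the measure $\mathrm{d}T$ is a constant multiple of $\prod_{i<j}|t_i-t_j|\dd t_1\cdots\mathrm{d}t_r$, see \cite[section 4.1]{AGZ}. As $|t_i-t_j|^2\leq(1+t_i^2)(1+t_j^2)$ and $r\leq n$, the integrand in these variables is $\ll\prod_i(1+t_i^2)^{-1}$.

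  It remains to sum over $W$. A product of $r$ of the $M_i$ is at most $\min(\det B,M^r)$, so the Cauchy-Binet formula applied to \eqref{eq:Adef} gives
  \begin{equation}
    \det A\geq\frac{|\Z^n\cap W|}{\min(\det B,M^r)}.
  \end{equation}
  Using $|\Z^n\cap W|\geq1$ and $r(2n-r)\leq n^2$, we deduce that
  \begin{equation}
    \label{eq:detA}
    (\det A)^{-(2n+1-r)}\leq\frac{M^{r(2n-r)}\det B}{|\Z^n\cap W|^{2n+1-r}}\leq\frac{M^{n^2}\det B}{|\Z^n\cap W|^{n+1}}.
  \end{equation}
  By \eqref{eq:minkowski}, each $W$ is spanned by $r$ integer vectors whose norms have product $\ll|\Z^n\cap W|$. Hence
  \begin{equation}
    \label{eq:subspaces}
    \sum_{\dim W=r}|\Z^n\cap W|^{-(n+1)}\ll\bigg(\sum_{\bm{h}\in\Z^n\setminus\{0\}}\|\bm{h}\|^{-(n+1)}\bigg)^r\ll1.
  \end{equation}
  From \eqref{eq:muW}, \eqref{eq:detA} and \eqref{eq:subspaces} we get $\sum_W\mu_W\ll\lambda^{-(2n+2)}M^{n^2}\det B$, which is the stated bound.
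\end{proof}

We now collect all dyadic shapes of size at most $2^k$. For an integer $k\geq0$ we set
\begin{equation}
  \Phi_k(X)=\sum_{\bm{j}\in\{0,\ldots,k\}^n}\Phi(B_{k,\bm{j}},X),\qquad B_{k,\bm{j}}=\diag(2^{k-j_1},\ldots,2^{k-j_n}).
\end{equation}

\begin{lemma}
  \label{lemma:dyadic}
  For all $k\geq0$ and $R>0$ we have $\meas\{X\in\T_n:\Phi_k(X)>R\,2^{\frac{kn}2}\}\ll R^{-(2n+2)}$.
\end{lemma}

\begin{proof}
  Write $|\bm{j}|=j_1+\cdots+j_n$ and $\sigma=\sum_{\bm{j}\geq0}2^{-|\bm{j}|/(4n+4)}<\infty$. If $\Phi_k(X)>R\,2^{\frac{kn}2}$, then for some $\bm{j}$
  \begin{equation}
    \Phi(B_{k,\bm{j}},X)>\sigma^{-1}2^{-|\bm{j}|/(4n+4)}R\,2^{\frac{kn}2}.
  \end{equation}
  By proposition \ref{proposition:volume} with $M=2^k$, this happens on a set of measure $\ll2^{-|\bm{j}|}\,2^{|\bm{j}|/2}R^{-(2n+2)}$. These bounds are summable over $\bm{j}\geq0$.
\end{proof}

Let $\mathcal{X}(\psi)$ be the set of $X\in\R^{n\times n}_{\sym}$ such that
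\begin{equation}
  \label{eq:Xpsi}
  \Phi_k(X)\leq2^{\frac{kn}2}\psi(\lfloor k/2\rfloor)\quad\text{for all sufficiently large }k.
\end{equation}
It has full measure by \eqref{eq:psi}, lemma \ref{lemma:dyadic} and the Borel-Cantelli lemma. For $X\in\mathcal{X}(\psi)$ and $a,M\geq1$ we have
\begin{equation}
  \label{eq:Phik}
  \Phi_k(X)\ll_{a,X}M^{\frac n2}\psi(\log M)\qquad\text{if }aM\leq2^k<2aM.
\end{equation}
For large $M$ this follows from \eqref{eq:Xpsi}, because $k/2<\log(2aM)/\log4\leq\log M$. Bounded $M$ involve only finitely many $k$, and $\psi\geq1$.

\subsection{Proof of theorem \ref{theorem:smooth}}

Choose $k$ with $M\leq2^k<2M$, and put $t=2^k/M$ and $f_t(\bm{z})=f(t\bm{z})$. The functions $f_t$ with $1\leq t\leq2$ form a bounded subset of $\mathcal{S}(\R^n)$, so lemma \ref{lemma:weyl} gives
\begin{equation}
  \theta_f(M,X,\bm{x},\bm{y})=\theta_{f_t}(2^kI,X,\bm{x},\bm{y})\ll_f\Phi(2^kI,X)\leq\Phi_k(X).
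\end{equation}
The theorem follows from \eqref{eq:Phik} with $a=1$. \qed

\subsection{Proof of theorem \ref{theorem:box}}

We only need to decompose an interval at its integer points, so we can stop at scale one.

\begin{lemma}
  \label{lemma:cutoff}
  There is a bounded set $\mathcal{F}_1\subset\mathcal{S}(\R)$ with the following property. For all integers $k\geq0$ and $p\leq p'\leq p+2^k$, the indicator function of $(p,p']$ agrees on $\Z$ with a sum of functions $m\mapsto f(2^{j-k}(m+x))$, where $f\in\mathcal{F}_1$, $x\in\R$, $0\leq j\leq k$, and each $j$ occurs at most twice.
\end{lemma}

\begin{proof}
  Fix a smooth function $\eta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\phi(t)=\eta(t)-\eta(t/2)$ and $\phi_\beta(t)=\eta(t)-\eta(t-\beta)$ for $0\leq\beta\leq1$. The functions $\pm\phi$ and $\phi_\beta$ are supported in $[0,2]$ and their derivatives of each order are bounded uniformly, so they form a bounded set $\mathcal{F}_1$. At an integer $m$ the indicator function equals $\eta(m-p)-\eta(m-p')$. By telescoping, this is
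  \begin{equation}
    \phi_\beta\big(2^{-k}(m-p)\big)+\sum_{j=1}^k\Big(\phi\big(2^{j-k}(m-p)\big)-\phi\big(2^{j-k}(m-p')\big)\Big),
  \end{equation}
  with $\beta=2^{-k}(p'-p)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:box}]
  Let $a=1+\sup_{\mathcal{K}}\max_ib_i$, and choose $k$ with $aM\leq2^k<2aM$. The integer points of $M\mathcal{B}-\bm{x}$ form a product of $n$ sets of at most $2^k$ consecutive integers. We apply lemma \ref{lemma:cutoff} in each variable and multiply out. This writes $\theta_{\mathcal{B}}(M,X,\bm{x},\bm{y})$ as a sum of terms $\theta_f(B_{k,\bm{j}},X,\bm{x}',\bm{y})$, at most $2^n$ for each $\bm{j}\in\{0,\ldots,k\}^n$. Here $f(\bm{z})=f_1(z_1)\cdots f_n(z_n)$ with $f_i\in\mathcal{F}_1$, so $f$ lies in a fixed bounded subset of $\mathcal{S}(\R^n)$. By lemma \ref{lemma:weyl},
  \begin{equation}
    \label{eq:boxbound}
    \theta_{\mathcal{B}}(M,X,\bm{x},\bm{y})\ll\Phi_k(X),
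  \end{equation}
  with a constant that depends only on $n$. The theorem now follows from \eqref{eq:Phik}.
\end{proof}

Finally, \eqref{eq:boxbound} with $\mathcal{K}=(0,1]^n$ and lemma \ref{lemma:dyadic} give the tail bound \eqref{eq:tail}.

\begin{thebibliography}{99}

\bibitem{AGZ}
G.~W. Anderson, A.~Guionnet and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{BGHM}
P.~Buterus, F.~G\"otze, T.~Hille and G.~Margulis, Distribution of values of quadratic forms at integral points, \emph{Invent. Math.} 227 (2022), 857--961.

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{CM}
F.~Cellarosi and J.~Marklof, Quadratic Weyl sums, automorphic functions and invariance principles, \emph{Proc. Lond. Math. Soc.} 113 (2016), 775--828.

\bibitem{CF}
S.~Cosentino and L.~Flaminio, Equidistribution for higher-rank Abelian actions on Heisenberg nilmanifolds, \emph{J. Mod. Dyn.} 9 (2015), 305--353.

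\bibitem{FJK}
H.~Fiedler, W.~Jurkat and O.~K\"orner, Asymptotic expansions of finite theta series, \emph{Acta Arith.} 32 (1977), 129--146.

\bibitem{Gotze}
F.~G\"otze, Lattice point problems and values of quadratic forms, \emph{Invent. Math.} 157 (2004), 195--226.

\bibitem{GMO}
J.~Griffin, J.~Marklof and T.~Osman, Limit laws for Siegel theta sums, arXiv:2611.34514.

\bibitem{Kim}
M.~Kim, Diophantine approximation by Lagrangian frames in symplectic lattices, arXiv:2606.05096.

\bibitem{KY}
W.~Kim and K.~Yeon, On systems of quadratic forms in many variables, arXiv:2611.40098.

\bibitem{Kitaoka}
Y.~Kitaoka, Dirichlet series in the theory of Siegel modular forms, \emph{Nagoya Math. J.} 95 (1984), 73--84.

\bibitem{MW}
J.~Marklof and M.~Welsh, Bounds for theta sums in higher rank I, \emph{J. Anal. Math.} 150 (2023); arXiv:2108.01040.

\bibitem{MW2}
J.~Marklof and M.~Welsh, Bounds for theta sums in higher rank II, \emph{J. Anal. Math.} 151 (2023), 235--264.

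\bibitem{Siegel}
C.~L. Siegel, On the theory of indefinite quadratic forms, \emph{Ann. of Math.} 45 (1944), 577--622.

\end{thebibliography}

\end{document}
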